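# A short proof of convergence, with the sharp rate, for the variational scheme of polyconvex elastodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miroshnikov and Tzavaras proved that the variational time discretization of Demoulini, Stuart and Tzavaras converges to smooth solutions of three-dimensional polyconvex elastodynamics, with squared error $O(h)$. We give a short, self-contained proof of their whole theorem. The error estimate comes from applying the tangent inequality for a convex function once per time step. The proof uses only the first of their five hypotheses on the energy. It improves the squared error to $O(h^2)$, which is sharp for every non-stationary smooth solution.

## 1. Introduction

### The scheme

All fields are defined on $\mathbb T^3$, and $\int$ without limits denotes integration over $\mathbb T^3$. Repeated indices are summed, except the time index $j$.

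The stored energy is $G\circ\Phi$, where $\Phi(F)=(F,\operatorname{cof}F,\det F)\in\mathbb R^{19}$. A state is a vector $\Theta=(v,\Xi)=(v,F,Z,w)\in\mathbb R^{3+9+9+1}$, and $z_F$ denotes the $F$-block of a vector $z\in\mathbb R^{22}$. The entropy and relative entropy are
$$
\eta(\Theta)=\tfrac12|v|^2+G(\Xi),\qquad \eta(a|b)=\eta(a)-\eta(b)-\nabla\eta(b)\cdot(a-b).
$$
Our only hypothesis on $G$ is (H1) of [MT]:

**(H)** $G(\Xi)=H(F)+R(\Xi)$ with $H,R\in C^3$, and for some $p\in[6,\infty)$ and $0<\lambda\le\Lambda$,
$$
\lambda|F|^{p-2}I\le\nabla^2H(F)\le\Lambda|F|^{p-2}I,\qquad \lambda I\le\nabla^2R\le\Lambda I .
$$

For $\alpha=1,2,3$, let $B_\alpha(F)$ be the $19\times3$ matrix with entries $\Phi^k_{,i\alpha}(F)=\partial\Phi^k/\partial F_{i\alpha}$. Put
$$
A_\alpha(F)=\begin{pmatrix}0&B_\alpha(F)^{\mathsf T}\\ B_\alpha(F)&0\end{pmatrix},\qquad L_FW=\partial_\alpha\big(A_\alpha(F)W\big).
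$$
The extended system of polyconvex elastodynamics [Q, DST1] is
$$
\partial_t\bar\Theta=L_{\bar F}\bar U,\qquad \bar U=\nabla\eta(\bar\Theta).\tag{1}
$$
For a time step $h>0$, the minimization scheme of [DST1] produces iterates $\Theta^j$ in $X=L^2\times L^p\times L^2\times L^2$ that satisfy, in distributions,
$$
\Theta^j-\Theta^{j-1}=h\,L_{F^{j-1}}U^j,\qquad U^j=\nabla\eta(\Theta^j).\tag{2}
$$
Let $t_j=jh$, and let $\Theta(t)$ be the piecewise linear interpolant with $\Theta(t_j)=\Theta^j$. Write $F(t)$ for its $F$-block and $U=\nabla\eta(\Theta)$. The error is measured by
$$
\mathcal E(t)=\int d\big(\Theta(t),\bar\Theta(t)\big),\qquad d(a,b)=\big(1+|a_F|^{p-2}+|b_F|^{p-2}\big)|a_F-b_F|^2+|a-b|^2 .
$$
We call a matrix field $F$ a *gradient* if $\partial_\beta F_{i\alpha}=\partial_\alpha F_{i\beta}$ in distributions.

**Theorem.** *Assume* (H). *Let $\Theta^j\in X$, $j\ge0$, satisfy* (2), *and let $\bar\Theta\in C^2(\mathbb T^3\times[0,T])$ solve* (1). *Suppose that $F^0$ and $\bar F(0)$ are gradients.*

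**(a)** *There are $\mu,\mu'>0$, depending only on $G$, such that*
$$
\mu\,\mathcal E(t)\le\int\eta\big(\Theta(t)|\bar\Theta(t)\big)\le\mu'\mathcal E(t),\qquad t\in[0,T].
$$
*For $t\in(t_{j-1},t_j)\cap(0,T)$, the relative entropy identity*
$$
\partial_t\eta(\Theta|\bar\Theta)-\partial_\alpha q_\alpha=Q-\tfrac1hD^j+S\tag{3}
$$
*holds in $\mathcal D'(\mathbb T^3)$, where*
$$
\begin{aligned}
q_\alpha&=\tfrac12(U^j-\bar U)\cdot A_\alpha(F^{j-1})(U^j-\bar U),\\
D^j&=(U^j-U)\cdot(\Theta^j-\Theta^{j-1}),\\
Q&=(U-\bar U)\cdot(L_F-L_{\bar F})\bar U+\big(U-\bar U-\nabla^2\eta(\bar\Theta)(\Theta-\bar\Theta)\big)\cdot L_{\bar F}\bar U,\\
S&=(U^j-U)\cdot L_{F^{j-1}}\bar U+(U-\bar U)\cdot(L_{F^{j-1}}-L_F)\bar U .
\end{aligned}
$$

**(b)** *There are $h_0\in(0,1]$ and $C$, depending only on $G$, $T$ and $\bar\Theta$, such that for $0<h<h_0$,*
$$
\mathcal E(t)\le C\big(\mathcal E(0)+h^2\big),\qquad t\in[0,T].
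$$
*In particular $\mathcal E(t)\le C(\mathcal E(0)+h)$, and $\sup_{[0,T]}\mathcal E\to0$ if $\mathcal E(0)\to0$ as $h\to0$.*

The quantities $q,D^j,Q,S$ are exactly those of [MT], written in matrix form. The translation is given in Section 3.2.

### Previous results

The best previous result is the Main Theorem of Miroshnikov and Tzavaras [MT]. It consists of (a) and the bound $\mathcal E(t)\le C(\mathcal E(0)+h)$ for smooth $\bar\Theta$. It is stated under (H) and four further growth hypotheses, and its constant also depends on an energy bound for the iterates. Its proof uses the relative entropy method of Dafermos [Da] and DiPerna [Di], as adapted to polyconvex elasticity by Lattanzio and Tzavaras [LT].

I know of no other proof of this estimate and no improvement of its rate. Weak–strong uniqueness for measure-valued solutions [DST2] gives convergence without a rate. Miroshnikov [M] proves stability and an analogue of (3) for a finite element version. Related schemes for thermoelasticity produce measure-valued solutions [CGT, KTV].

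### What is new

The proof in [MT] derives (3) in components and then estimates the three terms of $Q$ and the eight terms of $S$. Some terms of $S$ are only of first order in $\Theta^j-\Theta^{j-1}$. Absorbing them requires a weighted lower bound on the numerical dissipation $D^j$, together with the a priori energy estimate for the scheme.

We work at the times $t_j$ and regard the relative entropy as a convex function of the error. The tangent inequality for this function leaves just two products to estimate. Our proof of (b) uses no relative entropy identity, no dissipation estimate and no a priori bound. Identity (3) is proved separately, in a few lines, because it is part of the original statement.

The shorter argument also gives more. The growth hypotheses (H2)–(H5) of [MT], including the global bounds on third derivatives, are not assumed. For exact initial data, the $L^2$ error improves from $O(h^{1/2})$ to the optimal $O(h)$.

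Some ingredients are known. Estimating a relative energy at discrete times is an established technique for compressible flow; see [GHMN], and [EGKP] for implicit Euler in Hamiltonian form. The weak Piola identity, the product rule (5), the equivalence $\eta(\cdot|\cdot)\asymp d$, and the use of the constant rows of $B_\alpha$ all appear in [MT]. Everything we use is proved below.

Sections 2 and 3 contain the complete proof. Section 4 contains two complements that the proof does not need.

## 2. Two lemmas

We write $f\asymp g$ if $C^{-1}g\le f\le Cg$, and we set $p'=p/(p-1)$. Three facts follow directly from the definitions.

- **(F1)** $A_\alpha(F)$ is a polynomial of degree at most two in $F$. Its rows belonging to the $F$-block are constant.
- **(F2)** By (H), all blocks of $\nabla\eta$ other than the $F$-block are globally Lipschitz, and $|\nabla\eta(a)|\le C(1+|a|+|a_F|^{p-1})$. Hence $\nabla\eta$ maps $X$ into $X'=L^2\times L^{p'}\times L^2\times L^2$.
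- **(F3)** The $F$-blocks of (1) and (2) read $\partial_t\bar F=\nabla\bar v$ and $F^j-F^{j-1}=h\nabla v^j$. Hence $\bar F(t)$, $F^j$ and $F(t)$ are gradients, and $v^j\in W^{1,p}$ for $j\ge1$.

The first lemma says that $L_F$ is skew-symmetric, even at the low regularity of the iterates.

**Lemma 1.** *Let $Y\in C^1(\mathbb T^3;\mathbb R^{22})$.*

(i) *If $F\in L^p$ is a gradient, then $L_FY=A_\alpha(F)\partial_\alpha Y\in X$.*

(ii) *If $F=F^{j-1}$ and $W=U^j-Y$, then $W\cdot L_FW\in L^1$ and*
$$
W\cdot L_FW=\tfrac12\partial_\alpha\big(W\cdot A_\alpha(F)W\big).\tag{4}
$$
*In particular, $\int W\cdot L_FW=0$.*

*Proof.* (i) The non-constant entries of $B_\alpha(F)$ are
$$
\epsilon_{mik}\epsilon_{\beta\alpha\gamma}F_{k\gamma}\qquad\text{and}\qquad\tfrac12\epsilon_{ikm}\epsilon_{\alpha\beta\gamma}F_{k\beta}F_{m\gamma},
$$
where $\epsilon$ is the permutation symbol. For a smooth gradient, antisymmetry of $\epsilon$ gives Piola's identity $\partial_\alpha B_\alpha(F)=0$. It extends to gradients in $L^p$ by mollification, since $B_\alpha:L^p\to L^{p/2}$ is continuous. Thus $L_FY=A_\alpha(F)\partial_\alpha Y$, which lies in $X$ by (F1).

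(ii) We have $W\in X'$ by (F2), and $L_FW\in X$ by (2) and (i). So $W\cdot L_FW\in L^1$. We use the product rule
$$
\partial_\alpha(u\cdot P_\alpha)=u\cdot\partial_\alpha P_\alpha+\partial_\alpha u\cdot P_\alpha
\qquad\big(u\in W^{1,p};\ \ P_\alpha,\ \partial_\alpha P_\alpha\in L^{p'}\big),\tag{5}
$$
which follows by mollifying $u$.

Write $W=(u,\sigma)$ with values in $\mathbb R^3\times\mathbb R^{19}$. Then $u\in W^{1,p}$ by (F3). Applying (5) to the rows of $B_\alpha$ gives $\partial_\alpha(B_\alpha u)=B_\alpha\partial_\alpha u$.

Next take $P_\alpha=B_\alpha^{\mathsf T}\sigma$. It lies in $L^{p'}$ by (F1) and (F2), because $\frac2p+\frac12\le\frac1{p'}$ for $p\ge6$. Its divergence $\partial_\alpha P_\alpha$ is the $v$-block of $L_FW$, so it lies in $L^2\subset L^{p'}$. Now (5) gives
$$
\partial_\alpha(u\cdot B_\alpha^{\mathsf T}\sigma)=u\cdot\partial_\alpha(B_\alpha^{\mathsf T}\sigma)+\sigma\cdot\partial_\alpha(B_\alpha u),
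$$
which is (4). ∎

The second lemma collects the pointwise estimates. Put
$$
\rho(z)=|z|^2+|z_F|^p .
$$

**Lemma 2.** *We have $\eta(a|b)\asymp d(a,b)$, with constants depending only on $G$. For $|b|,|b'|\le M$ and all $z\in\mathbb R^{22}$, with constants depending only on $G$ and $M$,*
$$
\eta(b+z|b)\asymp\rho(z),\tag{6}
$$
$$
|\nabla\eta(b+z)-\nabla\eta(b)|\le C\big(|z|+\rho(z)\big),\tag{7}
$$
$$
|\eta(b+z|b)-\eta(b'+z|b')|\le C|b-b'|\,\rho(z).\tag{8}
$$

*Proof.* For $a=b+z$, Taylor's formula and (H) give
$$
\eta(a|b)\asymp|z|^2+|z_F|^2\int_0^1(1-s)\,|sa_F+(1-s)b_F|^{p-2}\,ds .
$$
The $(p-2)$-th root of the integral is a norm of $(a_F,b_F)\in\mathbb R^{18}$. It is therefore equivalent to each of the norms $|a_F|+|b_F|$ and $|b_F|+|z_F|$. The first equivalence gives $\eta(a|b)\asymp d(a,b)$, and the second gives (6).

Now let
$$
N=\nabla\eta(b+z)-\nabla\eta(b)-\nabla^2\eta(b)z .
$$
If $|z|\le1$, then $|N|\le C|z|^2$ because $\eta\in C^3$. If $|z|\ge1$, then $|N|\le C(1+|z|+|z_F|^{p-1})$ by (F2). In both cases $|N|\le C\rho(z)$, which gives (7). It also gives (8), because $N$ is the gradient of $b\mapsto\eta(b+z|b)$. ∎

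## 3. Proof of the Theorem

### 3.1. Part (b)

Constants depend only on $G$, $T$ and $\bar\Theta$. Let $h\le1$ and $1\le j\le\lceil T/h\rceil$. The last node may exceed $T$, so set
$$
\bar\Theta(t)=\bar\Theta(T)+(t-T)\,\partial_t\bar\Theta(T),\qquad T<t\le T+1 .
$$
Then $\bar\Theta$, $\partial_t\bar\Theta$ and $\partial_\alpha\bar U$ are bounded and Lipschitz in $t$ on $[0,T+1]$, uniformly in $x$. A superscript $j$ on a barred quantity denotes its value at $t_j$. Define, also for $j=0$,
$$
z^j=\Theta^j-\bar\Theta^j,\qquad W^j=U^j-\bar U^j,\qquad \psi_j(z)=\eta(\bar\Theta^j+z\,|\,\bar\Theta^j),\qquad e_j=\int\psi_j(z^j).
$$
By (6), $e_j\asymp\int\rho(z^j)$, which is finite because $z^j\in X$.

**Step 1: the error equation.** By (2) and Lemma 1(i),
$$
z^j-z^{j-1}=h\big(L_{F^{j-1}}W^j+r^j+\tau^j\big),\tag{9}
$$
where
$$
r^j=\big(A_\alpha(F^{j-1})-A_\alpha(\bar F^{j-1})\big)\partial_\alpha\bar U^j,\qquad
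\tau^j=A_\alpha(\bar F^{j-1})\partial_\alpha\bar U^j-\frac{\bar\Theta^j-\bar\Theta^{j-1}}h .
$$
Equation (1) at time $t_{j-1}<T$ and the Lipschitz bounds give $|\tau^j|\le Ch$. By (F1), the $F$-block of $r^j$ vanishes, and
$$
|r^j|^2\le C\big(|z_F^{j-1}|^2+|z_F^{j-1}|^4\big)\le C\rho(z^{j-1}).
$$

**Step 2: the tangent inequality.** The function $\psi_j$ is convex and $\nabla\psi_j(z^j)=W^j$. Hence
$$
\psi_j(z^j)\le\psi_j(z^{j-1})+W^j\cdot(z^j-z^{j-1}).\tag{10}
$$
By (8), $\psi_j(z^{j-1})\le\psi_{j-1}(z^{j-1})+Ch\,\rho(z^{j-1})$. Insert this and (9) into (10), and integrate. Since $\int W^j\cdot L_{F^{j-1}}W^j=0$ by Lemma 1(ii), we obtain
$$
e_j\le(1+Ch)\,e_{j-1}+h\int W^j\cdot(r^j+\tau^j).
$$

**Step 3: the two products.** The $F$-block of $r^j$ vanishes, and the other blocks of $W^j$ are bounded by $C|z^j|$, by (F2). Thus
$$
|W^j\cdot r^j|\le C|z^j|\,|r^j|\le C\big(\rho(z^j)+\rho(z^{j-1})\big).
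$$
By (7),
$$
|W^j\cdot\tau^j|\le Ch\big(|z^j|+\rho(z^j)\big)\le C\big(h^2+\rho(z^j)\big).
$$
So there is a constant $C_0\ge1$ such that
$$
e_j-e_{j-1}\le C_0h\,\big(e_j+e_{j-1}+h^2\big).\tag{11}
$$

**Step 4: iteration.** Let $h<h_0:=1/(2C_0)$. Then (11) gives
$$
e_j+\tfrac12h^2\le\frac{1+C_0h}{1-C_0h}\big(e_{j-1}+\tfrac12h^2\big)\le\exp(4C_0h)\big(e_{j-1}+\tfrac12h^2\big).
$$
Since $jh\le T+1$, it follows that $e_j\le C(e_0+h^2)$.

For $t\in[t_{j-1},t_j]\cap[0,T]$, the error $\Theta(t)-\bar\Theta(t)$ differs pointwise by at most $Ch$ from a convex combination of $z^{j-1}$ and $z^j$. Lemma 2 therefore gives
$$
\mathcal E(t)\le C\int\rho\big(\Theta(t)-\bar\Theta(t)\big)\le C(e_{j-1}+e_j+h^2)\le C\big(\mathcal E(0)+h^2\big).
$$
This proves (b). ∎

### 3.2. Part (a)

The two-sided bound is the first assertion of Lemma 2, integrated over $\mathbb T^3$.

For (3), fix $t\in(t_{j-1},t_j)\cap(0,T)$. Then $\partial_t\Theta=(\Theta^j-\Theta^{j-1})/h=L_{F^{j-1}}U^j$. Put
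$$
K=\big(\nabla^2\eta(\bar\Theta)(\Theta-\bar\Theta)\big)\cdot L_{\bar F}\bar U .
$$
The chain rule in $t$ with (1), and Lemma 1(ii) with $Y=\bar U(t)$, give respectively
$$
\begin{aligned}
\partial_t\eta(\Theta|\bar\Theta)+\tfrac1hD^j&=(U^j-\bar U)\cdot\partial_t\Theta-K,\\
\partial_\alpha q_\alpha&=(U^j-\bar U)\cdot\big(\partial_t\Theta-L_{F^{j-1}}\bar U\big).
\end{aligned}
$$
Adding the definitions of $Q$ and $S$ gives
$$
Q+S=(U^j-\bar U)\cdot L_{F^{j-1}}\bar U-K,
$$
which is the first right-hand side minus the second. Every product here pairs an element of $X'$ with an element of $X$, so it is integrable. This proves (3). ∎

**Translation to the notation of [MT].** For $W=(u,\sigma)$ and a gradient $F$,
$$
\tfrac12W\cdot A_\alpha(F)W=u_i\sigma_k\Phi^k_{,i\alpha}(F),\qquad
W\cdot L_F\bar U=\Phi^k_{,i\alpha}(F)\big[u_i\,\partial_\alpha(G_{,k}(\bar\Xi))+\sigma_k\,\partial_\alpha\bar v_i\big].
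$$
On $(t_{j-1},t_j)$, the piecewise constant interpolants $\theta$ and $\tilde f$ of [MT] equal $\Theta^j$ and $F^{j-1}$. So $q$ and $D^j$ are their flux and dissipation, and $Q$ expands into their three terms. Their eight terms of $S$ appear on substituting
$$
L_{F^{j-1}}=L_{\bar F}+(L_F-L_{\bar F})+(L_{F^{j-1}}-L_F)
$$
in the first term of our $S$.

## 4. Two complements

### The rate is sharp

**Proposition 3.** *In the setting of the Theorem, suppose that $\Theta^0=\bar\Theta(0)$ and that $\bar\Theta$ is not constant in time. Then $\sup_{[0,T]}\mathcal E\asymp h^2$ for all sufficiently small $h$.*

*Proof.* The upper bound is (b). For the lower bound, choose $t_*\in(0,T]$ with $\bar\Theta(t_*)\ne\bar\Theta(0)$, and let $n=\lfloor t_*/h\rfloor$. By (b), $\Theta^n\to\bar\Theta(t_*)$ in $L^2$ as $h\to0$.

Lemma 1(ii) with $Y=0$ gives $\int U^j\cdot(\Theta^j-\Theta^{j-1})=0$. By Lemma 2 and the Cauchy–Schwarz inequality, there is $c>0$ such that for small $h$,
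$$
\int\big(\eta(\Theta^0)-\eta(\Theta^n)\big)=\sum_{j=1}^n\int\eta(\Theta^{j-1}|\Theta^j)\ge\frac\mu n\|\Theta^n-\Theta^0\|_{L^2}^2\ge ch .
$$
The smooth solution conserves $\int\eta$, since $\partial_t\eta(\bar\Theta)=\frac12\partial_\alpha(\bar U\cdot A_\alpha(\bar F)\bar U)$. By convexity of $\eta$,
$$
ch\le\int\big(\eta(\bar\Theta^n)-\eta(\Theta^n)\big)\le-\int\bar U^n\cdot z^n\le C\,\mathcal E(t_n)^{1/2}.
$$
This is the lower bound. ∎

### Solutions of class $C^1$

The theorem of [MT] is stated for smooth solutions, but its constants involve only first derivatives of $\bar\Theta$. Our argument recovers this too.

**Proposition 4.** *If $\bar\Theta$ is only $C^1$, then* (a) *holds, and* (b) *holds with $h$ in place of $h^2$. The constants depend only on $G$, $T$ and $\|\bar\Theta\|_{C^1}$.*

*Proof.* Section 3.2 used only $C^1$ regularity. In Section 3.1, keep the same extension of $\bar\Theta$. It satisfies $\partial_t\bar\Theta(t)=(A_\alpha(\bar F)\partial_\alpha\bar U)(\min(t,T))$. In the definitions of $W^j$, $r^j$ and $\tau^j$ for $j\ge1$, replace $\bar U^j$ by
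$$
Y^j=\frac1h\int_{t_{j-1}}^{t_j}\bar U(\min(t,T))\,dt .
$$
Then $\|Y^j\|_{C^1(\mathbb T^3)}\le C$ and $|Y^j-\bar U^j|\le Ch$.

Step 1 remains valid, and $|\tau^j|\le Ch$ now holds because $\bar F$ is Lipschitz in $t$. The products in Step 3 change by at most $Ch(|r^j|+|\tau^j|)\le C(h^2+\rho(z^{j-1}))$.

In Step 2 we now have $|\nabla\psi_j(z^j)-W^j|\le Ch$. Put $\delta=z^j-z^{j-1}$. Since $\psi_j$ is uniformly convex, (10) is replaced by
$$
\psi_j(z^j)-\psi_j(z^{j-1})\le W^j\cdot\delta+Ch|\delta|-\mu|\delta|^2\le W^j\cdot\delta+Ch^2 .
$$
Hence (11) holds with $h$ in place of $h^2$, and Step 4 applies with the same replacement. ∎

## References

[CGT] C. Christoforou, M. Galanopoulou, A. E. Tzavaras, *A discrete variational scheme for isentropic processes in polyconvex thermoelasticity*, arXiv:1912.05835.

[Da] C. M. Dafermos, *The second law of thermodynamics and stability*, Arch. Ration. Mech. Anal. 70 (1979), 167–179.

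[Di] R. J. DiPerna, *Uniqueness of solutions to hyperbolic conservation laws*, Indiana Univ. Math. J. 28 (1979), 137–188.

[DST1] S. Demoulini, D. M. A. Stuart, A. E. Tzavaras, *A variational approximation scheme for three-dimensional elastodynamics with polyconvex energy*, Arch. Ration. Mech. Anal. 157 (2001), 325–344.

[DST2] S. Demoulini, D. M. A. Stuart, A. E. Tzavaras, *Weak–strong uniqueness of dissipative measure-valued solutions for polyconvex elastodynamics*, Arch. Ration. Mech. Anal. 205 (2012), 927–961.

[EGKP] H. Egger, J. Giesselmann, T. Kunkel, N. Philippi, *An asymptotic-preserving discretization scheme for gas transport in pipe networks*, IMA J. Numer. Anal. 43 (2023), 2137–2168.

[GHMN] T. Gallouët, R. Herbin, D. Maltese, A. Novotný, *Error estimates for a numerical approximation to the compressible barotropic Navier–Stokes equations*, arXiv:1504.02890.

[KTV] K. Koumatos, A. E. Tzavaras, A. Vikelis, *An energy-conserving variational scheme for adiabatic thermoelasticity with convex stored energy*, arXiv:2611.41661.

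[LT] C. Lattanzio, A. E. Tzavaras, *Structural properties of stress relaxation and convergence from viscoelasticity to polyconvex elastodynamics*, Arch. Ration. Mech. Anal. 180 (2006), 449–492.

[M] A. Miroshnikov, *Stability of fully discrete variational schemes for elastodynamics with a polyconvex stored energy*, arXiv:1611.02888.

[MT] A. Miroshnikov, A. E. Tzavaras, *Convergence of variational approximation schemes for elastodynamics with polyconvex energy*, Z. Anal. Anwend. 33 (2014), 43–64; arXiv:1408.0820.

[Q] T. Qin, *Symmetrizing nonlinear elastodynamic system*, J. Elasticity 50 (1998), 245–252.
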